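\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[authoryear,round,comma]{natbib}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\E}{\mathsf{E}}
\DeclareMathOperator{\Prob}{\mathsf{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\flows}{\mathcal{Y}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{A Short Proof of Full Implementation\\ in Nonatomic Games}
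\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Koessler, Scarsini, and Tomala showed that, in a nonatomic Bayesian game with strictly concave potentials, direct recommendations fully implement any Bayes correlated Wardrop equilibrium: exactly if it has finite support and rational flows, and approximately otherwise. This paper gives a short, self-contained proof of their theorem. The target flow is rounded to $n$ recommendations at random and without bias. Adding two variational inequalities then compares every equilibrium directly with the target. The argument needs no reduction to finite support, no approximate equilibria, and no auxiliary game. It also yields the companion theorem on total payoffs under weak concavity.

\medskip\noindent\textsc{Keywords}: Bayes correlated equilibrium, full implementation, information design, nonatomic games, systematic sampling, variational inequalities.
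\end{abstract}

\section{Introduction}

A designer who informs a large population about an unknown state usually cannot choose which equilibrium will be played. An outcome is \emph{fully} implemented by an information structure if all equilibria produce it. The main theorem of \citet[Theorem~5.5]{KSTa}, hereafter KST, says that in nonatomic games with strictly concave potentials this requirement costs the designer essentially nothing. Every Bayes correlated Wardrop equilibrium (BCWE) can be fully implemented, to any precision, by recommending actions to finitely many groups of players. There is no error when the BCWE has finite support and rational flows.

The proof in KST is a chain of approximations. The BCWE is replaced by a finitely supported one, using a density lemma of \citet{KSTb}. Its flows are rounded to rational ones, and obedience is shown to be an $\alpha$-equilibrium, which takes a modulus of continuity and a lower bound on the probabilities of the recommendations. Equilibria are identified with the maximizers of the potential of an auxiliary game. Finally, $\alpha$-equilibria are shown to be near-maximizers, and near-maximizers are shown to be near the equilibrium.

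This paper replaces the chain with one inequality. Draw a flow $X$ from the BCWE itself, and recommend actions to $n$ equal populations so that each of them is told $a$ with probability \emph{exactly} $X_a$. Let $Y$ be the flow that obedience would produce, let $Z$ be an equilibrium flow, and let $u$ be the payoff vector. Then
\[
\E\ip{u(X)-u(Z)}{Z-X}
=\underbrace{\E\ip{u(X)}{Z-X}}_{\le 0\text{ (BCWE)}}
+\underbrace{\E\ip{u(Z)}{Y-Z}}_{\le 0\text{ (equilibrium)}}
+\underbrace{\E\ip{u(Z)}{X-Y}}_{O(1/n)\text{ (rounding)}}.
\]
Under strict concavity, the left-hand side can be small only if $Z$ is close to $X$ with high probability. This gives the theorem in its full generality (Theorem~\ref{thm:full}). The same inequality gives the result of KST on total payoffs for weakly concave potentials (Theorem~\ref{thm:payoff}).

The direct comparison also removes a difficulty with the order of quantifiers. In KST the information structure is chosen as a function of $\alpha$, whereas their Claims~5.8 and~5.10 supply $\alpha$ for a given information structure. An estimate that is uniform over information structures is needed to reconcile the two choices. Here no constant depends on the information structure.

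\subsection{Related Literature}

The model and the implementation theorems are those of KST, whose results are numbered here as in the revised version of their paper. The BCWE was studied by \citet{KSTb} as a nonatomic counterpart of the solution concept of \citet{BM}. Information structures with finitely many populations come from \citet{WAO}.

The tools are classical. \citet{BMW} and \citet{San} obtained equilibria of nonatomic games by optimizing a potential. \citet{Smi} and \citet{Daf} wrote traffic equilibria as solutions of variational inequalities and derived uniqueness from monotonicity, and \citet{Ui} did so for Bayesian games. The three-term decomposition above is the standard device for bounding the discretization error of a variational inequality \citep{Cea,Fal}. The rounding scheme is the systematic sampling of \citet{Mad}, which \citet{Gri} used for apportionment.

Apart from KST, the closest work is that of \citet{CAC} and \citet{ACC} on routing games. They proved uniqueness of the equilibrium flow under private signals, and \citet[Example~1]{ACC} generated the signals by a random rotation of a circle, as is done below. They signal to a continuum of individual users, so no rounding error arises. KST also report related implementation results, with infinite information structures, in \citet[Chapter~5]{Mas}; that chapter was not consulted for this paper. The contribution here is the observation that unbiased rounding keeps the BCWE inequalities exact against every strategy profile of finitely many populations, which makes the intermediate approximations unnecessary.

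\subsection{Organization of the Paper}

Section~\ref{se:model} recalls the model, and Section~\ref{se:example} illustrates the rounding in an example. Section~\ref{se:partial} constructs the information structure, and Section~\ref{se:full} proves full implementation. The proof of the main theorem relies only on the reformulation \eqref{eq:VI} of equilibrium and on Lemmas~\ref{lem:round} and~\ref{lem:D}. The Appendix lists the symbols.

\subsection{Notation}

For a finite set $\A$ and $\gamma>0$, let $\Delta_\gamma(\A)$ be the set of nonnegative vectors in $\reals^{\A}$ whose coordinates add up to $\gamma$. We write $\ip{v}{y}=\sum_a v_ay_a$ and $\norm{v}=\sum_a|v_a|$, so that $|\ip{v}{y}|\le\norm{v}\max_a|y_a|$.

\section{The Model}
\label{se:model}

A \emph{basic game} $\Gamma=(\A,\Theta,p,u)$ has finite sets $\A$ of actions and $\Theta$ of states, a prior $p$ with full support, and a continuous payoff map $u\colon\flows\times\Theta\to\reals^{\A}$, where $\flows=\Delta_1(\A)$ is the set of \emph{flows}. Put $M=\max_{y,\theta}\norm{u(y,\theta)}$.

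An \emph{outcome} $\mu$ assigns to each state a Borel probability measure $\mu(\cdot\mid\theta)$ on $\flows$. We treat the state as a random variable with law $p$, and say that a random flow $X$ \emph{has outcome} $\mu$ if its conditional law given $\theta$ is $\mu(\cdot\mid\theta)$. For random flows the state is omitted from the notation: $u(X)$ stands for $u(X,\theta)$, and likewise for other functions.

\begin{definition}
An outcome $\mu$ is a \emph{Bayes correlated Wardrop equilibrium} (BCWE) if a random flow $X$ with outcome $\mu$ satisfies
\begin{equation}
\label{eq:BCWE}
\E[X_a\,u_a(X)]\ge\E[X_a\,u_b(X)]\qquad\text{for all }a,b\in\A.
\end{equation}
\end{definition}

An \emph{information structure} $\I$ divides the players into finitely many populations $k$, with sizes $\gamma^k>0$ that add up to $1$ and finite type sets $\T^k$. It also specifies the law $\pi(\cdot\mid\theta)$ of the type profile $(\tau^k)_k$ in each state. Population $k$ sees only $\tau^k$. An \emph{interim flow profile} $\widehat z$ selects $z^k(t)\in\Delta_{\gamma^k}(\A)$ for each $k$ and each $t\in\T^k$. Its \emph{total flow} is the random flow
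\[
Z=\sum_k z^k(\tau^k),
\]
and its outcome is the outcome of $Z$. Random flows of this form are called \emph{feasible}. The structure is \emph{direct} if $\T^k=\A$ for all $k$. In that case the \emph{obedient} profile puts the whole mass of population $k$ on the action $\tau^k$.

\begin{definition}
Let $\alpha\ge0$. A profile $\widehat z$ is a \emph{Bayesian Wardrop $\alpha$-equilibrium} of $(\Gamma,\I)$ if, for all $k$, $t\in\T^k$, and $a,b\in\A$,
\begin{equation}
\label{eq:BWE}
z^k_a(t)>0\implies
\E\bigl[\ind\{\tau^k=t\}\,(u_a(Z)-u_b(Z))\bigr]\ge-\alpha\Prob(\tau^k=t).
\end{equation}
For $\alpha=0$ it is called a \emph{Bayesian Wardrop equilibrium} (BWE).
\end{definition}

If $W$ is the total flow of any profile $\widehat w$, then
\begin{equation}
\label{eq:linear}
\E\ip{u(Z)}{W}=\sum_{k,t}\bigl\langle\E[\ind\{\tau^k=t\}\,u(Z)],\,w^k(t)\bigr\rangle .
\end{equation}
Each $w^k(t)$ ranges over its own simplex, and a point of a simplex maximizes a linear form exactly when it charges only the largest coefficients. Hence $\widehat z$ is a BWE if and only if
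\begin{equation}
\label{eq:VI}
\E\ip{u(Z)}{W-Z}\le0\qquad\text{for every feasible }W.
\end{equation}

\section{Example}
\label{se:example}

In the entry game of KST (Example~3.2), a firm stays out (action $a$) and earns $0$, or enters (action $b$) and earns $y_a-\theta$. The cost $\theta$ is $1$ with probability $q\in(0,1)$ and $0$ otherwise. Let $X_a=(\theta+\sqrt q)/2$ and $X_b=1-X_a$. This defines a BCWE, because
\[
\E[X_a(X_a-\theta)]=0
\qquad\text{and}\qquad
\E[X_b(X_a-\theta)]=\frac{\sqrt q-q}{2}>0.
\]
Suppose that $\sqrt q$ is irrational. Among $n$ equal populations, tell either $\lfloor nX_a\rfloor$ or $\lceil nX_a\rceil$ to stay out, in such a way that each population gets this advice with probability $X_a$ given the state. If $Y$ is the obedient flow, the firms that are told to stay out have an aggregate incentive to enter equal to
\[
\E[Y_a(Y_a-\theta)]=\E[X_a(X_a-\theta)]+\E[(Y_a-X_a)^2]>0 .
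\]
So obedience is not an equilibrium for any $n$. It is, however, exactly optimal when payoffs are evaluated at the unrounded flow $X$. This is the property that the proof uses.

\section{Partial Implementation}
\label{se:partial}

Fix a BCWE $\mu$ and a random flow $X$ with outcome $\mu$. For $n\ge1$, the direct information structure $\I_n$ has $n$ populations of size $1/n$, whose types are generated as follows.
\begin{quote}
Cut the circle $\reals/\mathbb{Z}$ into consecutive half-open arcs of lengths $X_a$, starting at $0$ and taking the actions in a fixed order. Draw $R$ uniformly on the circle, independently of $(\theta,X)$. For $k=1,\dots,n$, let $\tau^k$ be the action whose arc contains $R+k/n$.
\end{quote}
Thus $\pi(\cdot\mid\theta)$ is the conditional law of $(\tau^1,\dots,\tau^n)$ given $\theta$. It is a distribution on the finite set $\A^n$, whatever the support of $\mu$. Let $Y$ be the obedient total flow, that is, $Y_a=\#\{k:\tau^k=a\}/n$.

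\begin{lemma}
\label{lem:round}
The structure $\I_n$ has the following properties.
\begin{enumerate}
\item[\upshape(a)] $\Prob(\tau^k=a\mid\theta,X)=X_a$ and $|Y_a-X_a|\le1/n$, for all $k$ and $a$.
\item[\upshape(b)] $\E\ip{u(X)}{W-X}\le0$ for every feasible $W$.
\item[\upshape(c)] If $\mu$ has finite support and rational flows with common denominator $n$, then $Y=X$ almost surely, and the obedient profile is a BWE with outcome $\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Given $(\theta,X)$, each point $R+k/n$ is uniform on the circle. A half-open arc of length $X_a$ contains $\lfloor nX_a\rfloor$ or $\lceil nX_a\rceil$ of these $n$ equally spaced points.

(b) By (a), \eqref{eq:BCWE}, and the identity $\sum_{k,b}w^k_b(a)=1$,
\[
\E\ip{u(X)}{W}=\sum_{k,a,b}w^k_b(a)\E[X_a\,u_b(X)]
\le\sum_a\E[X_a\,u_a(X)]=\E\ip{u(X)}{X}.
\]

(c) Almost surely each $nX_a$ is an integer, so the count in (a) gives $Y=X$. Then (b) is condition \eqref{eq:VI} for the obedient profile.
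\end{proof}

Part (c) is the exact case of the partial implementation theorem of KST (Theorem~4.1). The approximate case follows as well, although it is not used later.

\begin{corollary}
Let $\psi\colon\flows\times\Theta\to\reals$ be continuous and let $\varepsilon>0$. For all large $n$, the obedient profile is a Bayesian Wardrop $\varepsilon$-equilibrium of $(\Gamma,\I_n)$, and $|\psi(Y)-\psi(X)|\le\varepsilon$.
\end{corollary}

\begin{proof}
By (a) and uniform continuity, $|\psi(Y)-\psi(X)|$ and $\norm{u(Y)-u(X)}$ are at most $\varepsilon$ for large $n$. By (a) and \eqref{eq:BCWE}, $\E[\ind\{\tau^k=a\}(u_a(X)-u_b(X))]\ge0$. Replacing $X$ by $Y$ changes this quantity by at most $\varepsilon\Prob(\tau^k=a)$.
\end{proof}

\section{Potential Games and Full Implementation}
\label{se:full}

\subsection{Potential Games}

\begin{definition}
A \emph{potential} in state $\theta$ is a continuously differentiable function $\Phi_\theta$, defined on an open set $\widetilde\flows\subseteq\reals^{\A}$ that contains $\flows$, such that $\nabla\Phi_\theta=u(\cdot,\theta)$ on $\flows$.
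\end{definition}

We measure the discrepancy between two flows by the continuous function
\[
D(x,z,\theta)=\ip{u(x,\theta)-u(z,\theta)}{z-x}.
\]

\begin{lemma}
\label{lem:D}
Suppose that each state has a potential that is concave on $\flows$.
\begin{enumerate}
\item[\upshape(a)] $D\ge0$. If the concavity is strict, then $D(x,z,\theta)=0$ only for $x=z$.
\item[\upshape(b)] Let $h\colon\flows\times\flows\times\Theta\to\reals$ be continuous and vanish wherever $D$ does. For every $\delta>0$ there is $C\ge0$ such that $h\le\delta+CD$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $D(x,z,\theta)=\varphi'(0)-\varphi'(1)$, where $\varphi(s)=\Phi_\theta(x+s(z-x))$. The function $\varphi$ is concave on $[0,1]$, and strictly so if $\Phi_\theta$ is strictly concave and $x\ne z$.

(b) On the compact set $\{h\ge\delta\}$ the function $D$ is positive, so $h/D$ is bounded there by some $C\ge0$. Outside this set, $h<\delta$.
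\end{proof}

\subsection{Full Implementation}

The next statement is the main theorem of KST, with the additional information that one sequence $(\I_n)$ serves for all $\psi$.

\begin{theorem}[KST, Theorem~5.5]
\label{thm:full}
Suppose that each state has a potential that is strictly concave on $\flows$, and let $\mu$ be a BCWE. For every $n$, the game $(\Gamma,\I_n)$ has exactly one BWE outcome $\mu^*_n$. For every continuous $\psi\colon\flows\times\Theta\to\reals$, every $\varepsilon>0$, and all large $n$,
\begin{equation}
\label{eq:goal}
\left|\int\psi(y,\theta)\,\mathrm{d}\mu(y\mid\theta)-\int\psi(y,\theta)\,\mathrm{d}\mu^*_n(y\mid\theta)\right|\le\varepsilon
\qquad\text{for all }\theta\in\Theta.
\end{equation}
If $\mu$ has finite support and rational flows with common denominator $n$, then $\mu^*_n$ is the obedient outcome and equals $\mu$.
\end{theorem}

\begin{proof}
\emph{Existence and uniqueness.} The interim flow profiles form a compact convex set, so one of them maximizes $\E\Phi_\theta(Z)$. Its first-order condition is \eqref{eq:VI}, so it is a BWE. If $Z$ and $Z'$ are total flows of BWE, apply \eqref{eq:VI} to each with the other as $W$, and add. This gives $\E D(Z,Z')\le0$, so $Z=Z'$ almost surely by Lemma~\ref{lem:D}(a). The last assertion of the theorem now follows from Lemma~\ref{lem:round}(c).

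\emph{Approximation.} Let $Z$ be the total flow of a BWE of $(\Gamma,\I_n)$. Then
\begin{equation}
\label{eq:key}
\begin{split}
\E D(X,Z)&=\E\ip{u(X)}{Z-X}+\E\ip{u(Z)}{Y-Z}+\E\ip{u(Z)}{X-Y}\\
&\le\E\ip{u(Z)}{X-Y}\le M/n,
\end{split}
\end{equation}
where the three terms are bounded by Lemma~\ref{lem:round}(b), by \eqref{eq:VI}, and by Lemma~\ref{lem:round}(a), respectively. Apply Lemma~\ref{lem:D}(b) with $h=|\psi(x,\theta)-\psi(z,\theta)|$ and $\delta=\frac{\varepsilon}{2}\min_\theta p(\theta)$. The constant $C$ does not depend on $n$, and for $n\ge CM/\delta$,
\[
\E|\psi(X)-\psi(Z)|\le\delta+CM/n\le\varepsilon\min_\theta p(\theta).
\]
Hence $\E[\,|\psi(X)-\psi(Z)|\mid\theta\,]\le\varepsilon$ in every state. Since $X$ and $Z$ have outcomes $\mu$ and $\mu^*_n$, this proves \eqref{eq:goal}.
\end{proof}

\begin{remark}
Three refinements can be read off the proof. The first two are in KST.
\begin{enumerate}
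\item[(i)] Taking $h=L\norm{x-z}$ gives one value of $n$ for all $L$-Lipschitz functions $\psi$.

\item[(ii)] By \eqref{eq:BWE} and \eqref{eq:linear}, an $\alpha$-equilibrium satisfies \eqref{eq:VI} with $\alpha\sum_{k,t}\gamma^k\Prob(\tau^k=t)=\alpha$ in place of $0$. The bound in \eqref{eq:key} becomes $M/n+\alpha$. So, for large $n$, \eqref{eq:goal} holds for the outcome of every $(1/n)$-equilibrium. This gives Proposition~5.6 of KST.

\item[(iii)] Suppose that $D\ge m\norm{x-z}^2$ with $m>0$, and that each $u(\cdot,\theta)$ is $L$-Lipschitz. Since $\E[Y\mid\theta,X]=X$, we have $\E\ip{u(X)}{X-Y}=0$, and \eqref{eq:key} gives
\[
m\,(\E\norm{X-Z})^2\le\E\ip{u(Z)-u(X)}{X-Y}\le\frac Ln\E\norm{X-Z}.
\]
This yields the explicit rate $\E\norm{X-Z}\le L/(mn)$.
\end{enumerate}
\end{remark}

Under weak concavity the equilibrium outcome need not be unique, but \eqref{eq:key} still controls the total payoff $U(y,\theta)=\ip{u(y,\theta)}{y}$. Here concavity refers to the open domain of the potential.\footnote{Concavity on $\flows$ alone would not suffice. The potential $y_a(y_a+y_b-1)$ vanishes on $\flows$ and gives $u_a=u_b=y_a$. Under any information structure every profile is then a BWE, and the expected total payoff takes all values in $[0,1]$.}

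\begin{theorem}[KST, Theorem~5.9]
\label{thm:payoff}
Suppose that each state has a concave potential. Let $\mu$ be a BCWE and let $\varepsilon>0$. For all large $n$, the total flow $Z$ of every BWE of $(\Gamma,\I_n)$ satisfies
\[
|\E U(Z)-\E U(X)|\le\varepsilon .
\]
If $\mu$ has finite support and rational flows with common denominator $n$, then $\E U(Z)=\E U(X)$.
\end{theorem}

\begin{proof}
The existence of a BWE and inequality \eqref{eq:key} were obtained without strict concavity. Put $\eta=\E\norm{u(X)-u(Z)}$. Lemma~\ref{lem:round}(b) gives
\[
\E U(Z)\le\E\ip{u(X)}{Z}+\eta\le\E U(X)+\eta,
\]
while \eqref{eq:VI} and $\E[Y\mid\theta,X]=X$ give
\[
\E U(Z)\ge\E\ip{u(Z)}{Y}\ge\E\ip{u(X)}{Y}-\eta=\E U(X)-\eta .
\]
It remains to bound $\eta$.

Suppose that $D(x,z,\theta)=0$. The concave function $G=\Phi_\theta-\ip{u(x,\theta)}{\cdot\,}$ has zero gradient at $x$, so $x$ maximizes it. Its derivative along the segment from $x$ to $z$ is monotone and vanishes at both ends, so $z$ maximizes it too. As the domain is open, $\nabla G(z)=0$, that is, $u(z,\theta)=u(x,\theta)$.

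Lemma~\ref{lem:D}(b) therefore applies to $h=\norm{u(x,\theta)-u(z,\theta)}$ and $\delta=\varepsilon/2$. With \eqref{eq:key}, it gives $\eta\le\varepsilon/2+CM/n$, which is at most $\varepsilon$ for large $n$. In the rational case $Y=X$ almost surely, so \eqref{eq:key} gives $D(X,Z)=0$ almost surely, and $\eta=0$.
\end{proof}

\appendix

\section{List of Symbols and Acronyms}

\begin{tabular}{p{.14\textwidth}p{.76\textwidth}}
$D$ & $\ip{u(x,\theta)-u(z,\theta)}{z-x}$\\
$\I_n$ & direct information structure constructed in Section~\ref{se:partial}\\
$M$ & maximum of $\norm{u}$\\
$U$ & total payoff\\
$W$ & arbitrary feasible random flow\\
$X$ & random flow whose outcome is the target $\mu$\\
$Y$ & obedient total flow under $\I_n$\\
$Z$ & total flow of a profile, usually an equilibrium\\
$\Phi_\theta$ & potential in state $\theta$\\
BCWE & Bayes correlated Wardrop equilibrium\\
BWE & Bayesian Wardrop equilibrium\\
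KST & \citet{KSTa}
\end{tabular}

\end{document}
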